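\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\title{Randomly weighted set systems\\ with random cost constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the minimum weight of a member of an arbitrary set system, when each element has a random weight and $r$ random costs and each total cost must meet a budget. For independent powers of uniform variables, and budgets under which only small elements are used, we express the optimum explicitly in terms of the optimum of one unconstrained problem. The relative error and the relative duality gap are of order at most $\log\ell/\ell$, where $\ell$ is the effective number of elements in a solution, and this order is best possible. No exchange property or symmetry is assumed. The proof gives an algorithm that only calls a solver for the unconstrained problem. For dependent weights and costs we show that the Pareto front has a limit shape which is the same for all these set systems. Matchings and Hamilton cycles are special cases.
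\end{abstract}

\section{Introduction}
Let $\cF$ be a family of nonempty subsets of a finite set $E$, both depending on a parameter $n\to\infty$. Fix $r\ge1$. The elements $e\in E$ carry i.i.d.\ vectors $X_e=(X_e^0,X_e^1,\dots,X_e^r)$, where $X_e^0$ is a weight and the other coordinates are costs. We write $X^j(A)=\sum_{e\in A}X_e^j$, and similarly for other functions on $E$. Given budgets $c_1,\dots,c_r$, which may depend on $n$, consider
\begin{equation}\label{prob}
\text{Minimise }X^0(A)\text{ subject to }A\in\cF,\quad X^j(A)\le c_j\quad(1\le j\le r).
\end{equation}
Let $W^*$ be the optimum value. It is at least the dual value
\[
\phi^*=\sup_{\lambda_1,\dots,\lambda_r\ge0}\phi(\lambda),\qquad
\phi(\lambda)=\min_{A\in\cF}\lambda\cdot X(A)-\sum_{j=1}^r\lambda_jc_j,\qquad\lambda_0=1 .
\]

Problem \eqref{prob} is NP-hard already for spanning trees and $r=1$, and its random version has been treated one family at a time. Frieze and Tkocz found $W^*$ asymptotically for arborescences \cite{FT1} and spanning trees \cite{FT2} with one constraint, and studied paths in \cite{FT3}. They raised the questions of several constraints and of correlated data. Frieze, Pegden, Sorkin and Tkocz \cite{FPST} found $W^*$ up to a constant factor for paths, matchings and Hamilton cycles, and observed that it is governed by the product of the budgets. They asked for tight bounds and for a treatment of correlation. In \cite{FT4} asymptotically optimal algorithms are given for spanning trees with any fixed $r$, but for assignments only with $r=1$.

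The usual way to bound the duality gap is to repair a fractional solution by local changes. These come from matroid exchanges or alternating paths \cite{GRSZ,BBGS}, or from single items in the random integer programs of \cite{Lue,DF,BDHT,BDM}. We show that random data make such structure unnecessary. Our bound holds even if the members of $\cF$ are pairwise disjoint.

We write $A_n\approx B_n$ if $A_n/B_n\to1$ and $A_n\ll B_n$ if $A_n/B_n\to0$. Throughout, $\omega$ tends to infinity arbitrarily slowly, and $U$ is uniform on $[0,1]$. Until Section \ref{general} the coordinates of $X_e$ are independent, and $X_e^j$ is a copy of $U^{s_j}$ for a fixed $s_j>0$. Put
\[
\alpha_j=\frac1{s_j},\qquad d=\sum_{j=0}^r\alpha_j,\qquad a_j=\frac{\alpha_j}d,\qquad
K=\Gamma(d+1)\prod_{j=0}^r\frac{a_j^{\alpha_j}}{\Gamma(\alpha_j+1)},
\]
and define $\Phi(t)>0$ by
\begin{equation}\label{Phi}
\Phi(t)^{\alpha_0}c_1^{\alpha_1}\cdots c_r^{\alpha_r}=Kt^d .
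\end{equation}

The \emph{reference problem} has no constraints. Its weights $L_e$ are independent copies of $U^{1/d}$. Let $A^*$ minimise $L(A)$ over $\cF$, let $T=L(A^*)$, and let $\tau$ be the median of $T$. We call $\cF$ \emph{$(\ell,b)$-diffuse} if w.h.p.
\[
\sum_{e\in A^*}L_e^2\le\frac{\tau^2}{\ell}\qquad\text{and}\qquad\max_{e\in A^*}L_e\le b .
\]
One should think of $\ell$ as the number of elements that share the weight of $A^*$.

\begin{theorem}\label{main}
Let $\cF$ be $(\ell,b)$-diffuse with $\ell\to\infty$. Put $w=\Phi(\tau)$ and suppose that
\begin{equation}\label{range}
\max\{w,c_1,\dots,c_r\}\ll\tau/b .
\end{equation}
Let $\Delta=\omega\log\ell/\ell$. The following hold w.h.p.
\begin{enumerate}[(a)]
\item Problem \eqref{prob} is feasible and $\phi^*\le W^*\le(1+\Delta)\phi^*$.
\item Under a suitable coupling with the reference problem, $|W^*-\Phi(T)|\le\Delta w$. Moreover, $W^*\approx w$.
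\item A randomised algorithm finds a feasible set of weight at most $(1+\Delta)\phi^*$. It accesses $\cF$ only by solving $\lceil\ell^{r/2}\rceil$ unconstrained minimum weight problems.
\end{enumerate}
\end{theorem}

We make three observations. First, the condition $\ell\to\infty$ is no more than a law of large numbers. By Lemma \ref{conc}, such an $\ell$ exists if and only if $T/\tau\to1$ in probability. Second, \eqref{range} says that the elements which matter have all their coordinates $o(1)$. This is the regime of Case 1 in Theorem 1 of \cite{FT1}. Third, (b) transfers to $W^*$ any limit law for $T/\tau$ at a scale larger than $\log\ell/\ell$. This includes the usual scale $\ell^{-1/2}$.

\begin{corollary}\label{examples}
Let $s_0=\dots=s_r=s\le1$. Let $\cF$ be the set of spanning arborescences of $\vec K_n$, the set of spanning trees, perfect matchings or Hamilton cycles of $K_n$, or the set of perfect matchings of $K_{n,n}$. Suppose that $c_1,\dots,c_r$ and $w=K^s\tau^{r+1}/(c_1\cdots c_r)$ are at most $n/\log^2n$. Then w.h.p.
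\[
W^*\approx\frac{K^s\tau^{r+1}}{c_1\cdots c_r}\qquad\text{and}\qquad W^*\le\Big(1+\frac{\log^3n}{n}\Big)\phi^* .
\]
Except for Hamilton cycles, a feasible solution meeting the second bound is found in polynomial time. For arborescences, perfect matchings of $K_n$ and Hamilton cycles we have $\tau\approx\beta n^{1-1/d}$, where $\beta$ is $\Gamma(1+1/d)$, $\beta_M(d)$ and $\beta_{TSP}(d)$ respectively. The last two are the constants of W\"astlund \cite{Was}.
\end{corollary}

For $r=s=1$ this reads $W^*\approx\beta^2n/(2c_1)$. For arborescences we recover the value $\pi n/(8c_1)$ of \cite{FT1}. Numerically, $\beta^2/2$ is about $0.163$ for matchings and $0.826$ for Hamilton cycles. The corollary gives the tight bounds requested in \cite{FPST} for these two problems, in a range of budgets smaller than theirs by logarithmic factors. It also removes the restriction $r=1$ from the algorithm for assignments in \cite{FT4}, in the stated range.

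Particular families may have a smaller gap than Theorem \ref{main} guarantees, but the general bound is sharp.

\begin{theorem}\label{sharp}
For all $r,s_0,\dots,s_r$ there are $\e>0$ and families and budgets satisfying the hypotheses of Theorem \ref{main} such that w.h.p., under any coupling,
\[
W^*\ge\Big(1+\frac{\e\log\ell}{\ell}\Big)\max\{\phi^*,\Phi(T)\}.
\]
\end{theorem}

For dependent data we prove the following. Let $X_e$ have a fixed law on $[0,\infty)^{r+1}$. Suppose that, for some $d>0$, the measures $t^{-d}\Pb(X_e/t\in\cdot)$ converge vaguely as $t\to0$ to a nonzero locally finite measure $\mu$. For $\lambda\in(0,\infty)^{r+1}$ put
\[
h(\lambda)=\mu\{x:\lambda\cdot x\le1\}^{-1/d},\qquad
\cK=\{y:\lambda\cdot y\ge h(\lambda)\text{ for all such }\lambda\}.
\]

\begin{theorem}\label{dep}
Consider the reference problem for this $d$. Suppose that for some $b\ll\min\{1,\tau\}$, w.h.p.
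\begin{equation}\label{trunc}
\min_{A\in\cF}\sum_{e\in A}\min\{L_e,b\}\approx\tau\approx\min\Big\{L(A):A\in\cF,\ \max_{e\in A}L_e\le b\Big\}.
\end{equation}
If $y$ is a fixed interior point of $\cK$, then w.h.p.\ some $A\in\cF$ has $X(A)\le\tau y$ coordinatewise. If $y\notin\cK$, then w.h.p.\ there is no such $A$. The five families of Corollary \ref{examples} satisfy \eqref{trunc} for every $d>0$.
\end{theorem}

Thus the family determines only the scale $\tau$ of the Pareto front, and the distribution determines its shape. For example, let $X_e=(U_0+U_2,U_1+U_2)$ with independent uniform $U_i$. Weight and cost are then positively correlated, $d=3$, and $h(\lambda)^3=6\lambda_0\lambda_1(\lambda_0+\lambda_1)$.

\section{Outline of the argument}
As in \cite{FT1}, we start from the Lagrangean weights $\lambda\cdot X_e$. Near zero they are a multiple of the reference weights, and the way in which $\lambda\cdot X_e$ splits into its $r+1$ terms is independent of its value. This gives the lower bound. The costs of the Lagrangean optimum, however, are expected to miss the budgets by a relative error of order $\ell^{-1/2}$, and we have no local moves with which to correct them.

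Instead we multiply the Lagrangean weights by random factors $1+O(\sigma)$ and solve again. Here $\sigma$ is a little larger than $\sqrt{\log\ell/\ell}$. The factors are correlated with the costs, through a random parameter $\rho$. The new solution has relative excess $O(\sigma^2)$ in Lagrangean weight, and its costs range over a cube of relative side $\Theta(\sigma)$ as $\rho$ varies. We must show that, for a fixed instance, they fill most of this cube to precision $\sigma^2$. The steps are:
\begin{enumerate}
\item Couple the Lagrangean weights with the reference weights.
\item Estimate sums over a perturbed optimum by conditioning on the perturbed weights.
\item Bound the probability that two perturbed optima have nearly equal costs. Each coordinate of the law of the two perturbations depends only on the product $\rho_j\rho_j'$. So we can vary $\rho_j/\rho_j'$ while both solutions stay fixed, and the difference of their costs moves at a known speed.
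\item Deduce that most targets are hit, and choose $\lambda$ so that the budgets correspond to a random target.
\end{enumerate}
Second moment arguments for hitting a small target go back, in this subject, to Lueker \cite{Lue} and Dyer and Frieze \cite{DF}. Integrating over a parameter to bound the $L^2$ norm of a density is the idea of the transversality method, see Peres and Solomyak \cite{PS}. Step 3 allows us to use these ideas with no knowledge of $\cF$.

\section{Auxiliary results}
Implied constants depend only on $r$ and the $s_j$ unless stated otherwise. We put $\delta=\sqrt{\log\ell/\ell}$.

\subsection{Scaling}
For $\lambda\in(0,\infty)^{r+1}$ let
\begin{equation}\label{h}
h=h(\lambda)=\Bigg(\Gamma(d+1)\prod_{j=0}^r\frac{\lambda_j^{\alpha_j}}{\Gamma(\alpha_j+1)}\Bigg)^{1/d},\qquad\theta=\min_{0\le j\le r}\frac{\lambda_j}{h}.
\end{equation}

\begin{lemma}\label{scale}
We have $\theta\le1$. The $X_e$ can be coupled with reference weights $L_e$ and with i.i.d.\ Dirichlet$(\alpha_0,\dots,\alpha_r)$ vectors $\xi_e$, independent of $L$, so that $\lambda\cdot X_e\ge hL_e$ for all $e$, and
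\[
\lambda_jX_e^j=hL_e\xi_e^j\quad(0\le j\le r)\qquad\text{whenever }L_e<\theta .
\]
\end{lemma}
\begin{proof}
The density of $X_e$ is $\prod_j\alpha_jx_j^{\alpha_j-1}$ on the unit cube. Let $G$ be the distribution function of $\lambda\cdot X_e$. Dirichlet's integral gives $G(y)\le(y/h)^d$. Equality holds for $y\le h\theta$, since $\{x\ge0:\lambda\cdot x\le y\}$ then lies in the cube. In particular $\theta\le1$. Given $\lambda\cdot X_e=y<h\theta$, the vector $(\lambda_jX_e^j/y)_j$ has the stated Dirichlet law. Put $L_e=G(\lambda\cdot X_e)^{1/d}$. Let $\xi_e$ be this vector if $L_e<\theta$, and a fresh Dirichlet vector otherwise.
\end{proof}

\subsection{Concentration}
The next lemma is of a familiar kind. Compare Aldous \cite{Ald} and Larsson Danielsson \cite{Dan}, and Chatterjee \cite{Cha} for the perturbation in (iii).

\begin{lemma}\label{conc}
\begin{enumerate}[(i)]
\item If $\cF$ is $(\ell,b)$-diffuse and $\ell\to\infty$, then $|T-\tau|\le\delta\tau$ w.h.p.
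\item If $\max_{e\in A^*}L_e\le b$ w.h.p.\ and $b\ll\tau$, then $\cF$ is $(\tau/(2b),b)$-diffuse.
\item If $T/\tau\to1$ in probability, then $\cF$ is $(\ell,\tau/\sqrt\ell)$-diffuse for some $\ell\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $L_e=\exp(-x_e/d)$, so that the $x_e$ are independent standard exponentials. Their joint law satisfies the Poincar\'e inequality $\mathrm{Var}f\le4\E|\nabla f|^2$, see \cite{BL}. Applied to the distance from a set, this shows that two sets of probability at least $\e$ are within Euclidean distance $2/\e$.

Suppose that, for a fixed $\e>0$, both events
\[
\Big\{T\le t,\ \sum_{A^*}L_e^2\le\tau^2/\ell\Big\}\qquad\text{and}\qquad\{T\ge t+\delta\tau\}
\]
have probability at least $\e$. Then there are $L$ in the first and $L'$ in the second with $L'_e=L_e\exp(z_e)$ and $\|z\|_2\le3/(\e d)$. By Cauchy--Schwarz, $L'(A^*)\le t+O_\e(\tau/\sqrt\ell)$, where $A^*$ is the optimum for $L$. This is less than $t+\delta\tau$ for large $n$, a contradiction. Taking $t=\tau$ and $t=\tau-\delta\tau$ proves (i).

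(ii) The proof of (i) used the bound on $\sum L_e^2$ only when $T\le\tau$. There it holds w.h.p.\ with $\ell=\tau/(2b)$, since $\sum_{A^*}L_e^2\le bT$. So $T\le2\tau$ w.h.p., and the claim follows.

(iii) Suppose that $\sum_{A^*}L_e^2\ge\e^2\tau^2$ with probability at least $\e$, along a subsequence. Take independent fair signs $Z_e$ and a small constant $\sigma$, and put $L'_e=L_e(1+\sigma Z_e)^{-1/d}$. Then $\Pb(L'_e\le y)\le y^d$, so $\min_AL'(A)$ is stochastically at least $T$. On the other hand,
\[
L'(A^*)=(1+O(\sigma^2))T-\Theta(\sigma)\sum_{A^*}L_eZ_e .
\]
Given $L$, the last sum is at least $\frac12(\sum_{A^*}L_e^2)^{1/2}$ with probability at least $3/32$, by the Paley--Zygmund inequality. If $\sigma$ is small compared with $\e$, then $L'(A^*)\le(1-\Omega(\sigma\e))\tau$ with probability bounded away from zero. This contradicts $T/\tau\to1$.
\end{proof}

\subsection{Perturbed weights}
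For the rest of this section $\cF$ is $(\ell,b)$-diffuse, $\ell\to\infty$, $b\to0$, and $\delta\ll\sigma\ll1$.

Let $(L_e,Z_e,R_e)$, $e\in E$, be i.i.d. Here $Z_e$ is uniform on $\{\pm1\}^r$, $R_e$ is an arbitrary further mark, and the reference weight $L_e$ is independent of $(Z_e,R_e)$. Put
\[
M_e=\prod_{j=1}^r(1+\sigma Z_e^j),\qquad Y_e=g(L_eM_e^{-1/d}),\qquad
g(y)^d=\Pb(L_eM_e^{-1/d}\le y)=\E\min\{1,y^dM_e\}.
\]
Then $Y$ has the same law as $L$. As $\E M_e=1$, we have $g(y)\le y$, with equality for $y\le1/2$ once $\sigma$ is small. Let $A$ minimise $Y(A)$ over $\cF$, and let $\cG$ be the event
\[
\max_{e\in A}Y_e\le b,\qquad\sum_{e\in A}Y_e^2\le\tau^2/\ell,\qquad|Y(A)-\tau|\le\delta\tau .
\]
It is determined by $Y$ and holds w.h.p.\ by Lemma \ref{conc}. On $\cG$ we have $L_e=Y_eM_e^{1/d}\le2b$ for $e\in A$, and $L(A)\le2\tau$.

\begin{lemma}\label{sums}
\begin{enumerate}[(i)]
\item Let $F_e=F(Z_e,R_e)$, where $|F|=O(1)$. With probability at least $1-2\ell^{-r-2}$, either $\cG$ fails or
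\[
\sum_{e\in A}L_eF_e=\tau\Big(\E F+\Big(1+\frac1d\Big)\sigma\sum_{j=1}^r\E(Z^jF)+O(\delta+\sigma^2)\Big).
\]
\item W.h.p.\ $L(A)\le T+O(\sigma^2\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y<1/2$ and any measurable set $S$ of marks,
\[
\Pb(Y_e\le y,\ (Z_e,R_e)\in S)=y^d\,\E\big(M_e1_{\{(Z_e,R_e)\in S\}}\big).
\]
Condition on $Y$ and assume $\cG$. This fixes $A$. The marks of the elements of $A$ are now independent, and each has density $M$ with respect to its original law.

(i) The sum is $\sum_AY_eM_e^{1/d}F_e$, with conditional mean $Y(A)\,\E(M^{1+1/d}F)$. By Hoeffding's inequality it is within $O(\delta\tau)$ of this mean, except with probability $2\ell^{-r-2}$. Finally, $M^{1+1/d}=1+(1+1/d)\sigma\sum_jZ^j+O(\sigma^2)$.

(ii) Since $Y(A)\le Y(A^*)$, on $\cG$ we have
\[
L(A)-T\le\sum_{e\in A}Y_e(M_e^{1/d}-1)+\sum_{e\in A^*}L_e(M_e^{-1/d}-1).
\]
Condition on $Y$ for the first sum and on $L$ for the second. W.h.p.\ each has conditional mean $O(\sigma^2\tau)$ and conditional variance $O(\sigma^2\tau^2/\ell)=o(\sigma^4\tau^2)$. Apply Chebyshev's inequality.
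\end{proof}

\subsection{Hitting a small box}
Let $L$ and $\xi$ be distributed as in Lemma \ref{scale}, and put $S_j(A)=\sum_{e\in A}L_e\xi_e^j$. The density of $(\xi_e^1,\dots,\xi_e^r)$ is bounded below on some cube. So there are constants $\eta,p>0$ and a representation
\[
\xi_e^j=B_e^j+\eta I_eH_e^j\qquad(1\le j\le r).
\]
Here $B_e\in[0,1]^r$, $I_e\in\{0,1\}$ has mean $p$, and the $H_e^j$ are uniform on $[-1,1]$, independent of each other and of $(B_e,I_e)$. We call $(L,B,I,H)$ the \emph{data}. Put $\gamma=(1+1/d)\eta p/3$ and $Q=[1/4,1/2]^r$.

Given the data, a \emph{sample} is generated as follows. Choose $\rho$ uniformly from $Q$. Choose independent signs $Z_e^j$ with means $\rho_jH_e^j$. Output the minimiser $A$ of the resulting weights $Y$. If we fix $\rho$ and average over the data, the signs are independent and fair, and they are independent of $L$. So Lemma \ref{sums} applies.

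\begin{proposition}\label{hit}
Let $u$ be uniform on $Q$ and independent of the data, and put $t_j=\tau(a_j+\gamma\sigma u_j)$. W.h.p.\ the data and $u$ are such that, with conditional probability at least $\sigma^r$, a sample satisfies $\cG$ and
\begin{equation}\label{target}
L(A)\le T+O(\sigma^2\tau),\qquad t_j-\gamma\sigma^2\tau\le S_j(A)\le t_j\quad(1\le j\le r).
\end{equation}
\end{proposition}
\begin{proof}
Define $x(A)\in\mathbb R^r$ by $S_j(A)=\tau(a_j+\gamma\sigma x_j(A))$. For fixed $\rho$ we have $\E\xi^j=a_j$, $\E(Z^j\xi^j)=\eta p\rho_j/3$, and $\E(Z^i\xi^j)=0$ for $i\ne j$. Let $\zeta$ be a large constant multiple of $\delta/\sigma+\sigma$, so that $\sigma\le\zeta=o(1)$. Call a sample \emph{good} if $\cG$ holds, $\|x(A)-\rho\|_\infty\le\zeta$, and the bound of Lemma \ref{sums}(ii) holds. By Lemma \ref{sums}, a sample is good w.h.p. For $z\in\mathbb R^r$ put
\[
f(z)=\sigma^{-r}\,\Pb\big(\text{good},\ z-x(A)\in[0,\sigma]^r\ \big|\ \text{data}\big).
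\]
It suffices to prove that $f(u)\ge1$ w.h.p. We have $\E\int f=1-o(1)$, and $f$ vanishes outside a fixed set $Q^+\supseteq Q$ of volume $4^{-r}+o(1)$. We will show that
\begin{equation}\label{second}
\E\int f^2\le4^r+o(1).
\end{equation}
Then $\E\int_{Q^+}(f-4^r)^2=o(1)$, and Markov's inequality finishes the proof.

\medskip\noindent{\bf Step 1: two samples.}
Take two samples, independent given the data, and use primes for the second. Let $\kappa(y)=\sigma^{-2}(\sigma-|y|)_+$. This function has integral $1$ and maximum $1/\sigma$. With $D_j=x_j(A)-x_j(A')$,
\[
\E\int f^2=\E\Big(1_{\{\text{both good}\}}\prod_{j=1}^r\kappa(D_j)\Big).
\]
Substitute $\rho_j=m_je^{v_j}$ and $\rho'_j=m_je^{-v_j}$. The Jacobian is $\prod_j2m_j$, and $m\in Q$. If the integrand is nonzero, then $|\rho_j-\rho'_j|\le3\zeta$, and so $|v_j|\le6\zeta$. Hence
\begin{equation}\label{J}
\E\int f^2\le16^r\int_QJ(m)\prod_j2m_j\dd m,\qquad
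J(m)=\int_{[-6\zeta,6\zeta]^r}\E_{m,v}\Big(1_{\cG\cap\cG'}\prod_j\kappa(D_j)\Big)\dd v .
\end{equation}

\medskip\noindent{\bf Step 2: fixing both solutions.}
Fix $m$. The triples $(H_e^j,Z_e^j,Z_e'^j)$ are independent over $e$ and $j$, and independent of $(L,B,I)$. The density of such a triple at $(y,z,z')$ is $\frac18(1+\rho_jzy)(1+\rho'_jz'y)$. Integrating over $y$ gives
\[
\Pb(Z_e^j=z,\ Z_e'^j=z')=\tfrac14\big(1+\tfrac13m_j^2zz'\big),
\]
which does not depend on $v$.

We may therefore realise all values of $v$ on one probability space. First generate $L,B,I,Z,Z'$ and independent uniform variables $V_e^j$. Then let $H_e^j(v_j)$ be the $V_e^j$-quantile of the conditional law of $H_e^j$ given $(Z_e^j,Z_e'^j)$. The conditional density is smooth in $(y,v_j)$ and bounded away from zero. By the implicit function theorem, the first two derivatives of $H_e^j(v_j)$ are $O(1)$.

On this space $A,A',\cG,\cG'$ do not depend on $v$, and $D_j$ depends on $v$ only through $v_j$. Its derivative is
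\[
\dot D_j(v_j)=\frac1{\gamma\sigma\tau}\Big(\sum_{e\in A}L_eF_e-\sum_{e\in A'}L_eF_e\Big),\qquad F_e=\eta I_e\dot H_e^j(v_j).
\]

\medskip\noindent{\bf Step 3: the speed.}
For every $v_j$ we have $\E H^j=0$, $\E(Z^jH^j)=\rho_j/3$ and $\E(Z'^jH^j)=\rho_j'/3$. Differentiating in $v_j$,
\[
\E F=0,\qquad\E(Z^jF)=\eta p\rho_j/3,\qquad\E(Z'^jF)=-\eta p\rho'_j/3 .
\]
Also $\E(Z^iF)=\E(Z'^iF)=0$ for $i\ne j$. Apply Lemma \ref{sums}(i) to $A$ with marks $(I,Z',V)$, and to $A'$ with marks $(I,Z,V)$. For fixed $j$ and $v_j$, outside an event of probability $4\ell^{-r-2}$, we get on $\cG\cap\cG'$
\begin{equation}\label{speed}
\dot D_j(v_j)=\rho_j+\rho_j'+O(\zeta)=2m_j+O(\zeta).
\end{equation}
Take a union bound over $j$ and over a grid of $O(\ell)$ values of $v_j$ with mesh at most $1/\ell$. On $\cG\cap\cG'$ we have $|\ddot D_j|=O(1/\sigma)$, and $1/(\sigma\ell)=o(\zeta)$. So, outside an event of probability $O(\ell^{-r-1})$, \eqref{speed} holds on $\cG\cap\cG'$ for all $j$ and all $|v_j|\le6\zeta$.

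When it does, a change of variable gives $\int\kappa(D_j(v_j))\dd v_j\le(1+o(1))/(2m_j)$. The exceptional event contributes $O(\ell^{-r-1}\sigma^{-r})=o(1)$ to $J(m)$. Thus $J(m)\prod_j2m_j\le1+o(1)$, uniformly in $m$. As $Q$ has volume $4^{-r}$, \eqref{J} gives \eqref{second}.
\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection{The optimum and the duality gap}
We may assume that $\omega\le\log\ell$. Put $\sigma^2=\sqrt\omega\log\ell/\ell$, so that $\delta\ll\sigma\ll1$ and $\sigma^2\ll\Delta$. Choose $u$ uniformly from $Q$, independently of the instance, and define $t_j$ as in Proposition \ref{hit}. Write $t_j=a_j\tau(1+\e_j)$, where $\e_j=O(\sigma)$.

We choose $\lambda$ with $\lambda_0=1$ and
\begin{equation}\label{lambda}
\lambda_jc_j=h(\lambda)t_j\qquad(1\le j\le r).
\end{equation}
Substituting $\lambda_j=ht_j/c_j$ in \eqref{h} and using \eqref{Phi}, we see that these equations have a solution, with
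\begin{equation}\label{hval}
h=\frac{w}{a_0\tau}\prod_{j=1}^r(1+\e_j)^{a_j/a_0}.
\end{equation}
Now $\lambda_0/h=\Theta(\tau/w)$ and $\lambda_j/h=\Theta(\tau/c_j)$. So \eqref{range} gives $b\ll\theta\le1$.

Use the coupling of Lemma \ref{scale} for this $\lambda$. The conditional law of $(L,\xi)$ does not depend on $u$, so the data are independent of $u$. The inequality $\lambda\cdot X_e\ge hL_e$ gives
\[
W^*\ge\phi^*\ge\phi(\lambda)\ge\Psi,\qquad\text{where }\Psi=h\Big(T-\sum_{j=1}^rt_j\Big).
\]
By Proposition \ref{hit}, w.h.p.\ there is an $A\in\cF$ satisfying \eqref{target} whose elements all have $L_e\le2b<\theta$. For $1\le j\le r$,
\[
\lambda_jX^j(A)=hS_j(A)\le ht_j=\lambda_jc_j ,
\]
so $A$ is feasible. Since $h\tau=\Theta(w)$, its weight is
\[
X^0(A)=h\Big(L(A)-\sum_{j=1}^rS_j(A)\Big)\le\Psi+O(\sigma^2w).
\]
Write $T=\tau(1+y)$. By Lemma \ref{conc}, $|y|\le\delta$ w.h.p. The terms linear in the $\e_j$ now cancel:
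\[
\Psi=w\prod_{j=1}^r(1+\e_j)^{a_j/a_0}\Big(1+\frac y{a_0}-\sum_{j=1}^r\frac{a_j\e_j}{a_0}\Big)=w\Big(1+\frac y{a_0}+O(\sigma^2)\Big).
\]
Also $\Phi(T)=w(1+y)^{1/a_0}=\Psi+O(\sigma^2w)$. This proves (a) and (b).

\subsection{The algorithm}
As in \cite{FT4}, we compute with real numbers. The algorithm chooses $u$, computes $\lambda$ and $\xi$, and generates $(B,I,H)$ from their conditional law given $\xi$. It then draws $\lceil\ell^{r/2}\rceil$ independent copies of $(\rho,Z)$. For each copy it minimises the weights $(\lambda\cdot X_e)M_e^{-1/d}$ over $\cF$. It returns the lightest feasible set that it has seen.

These weights are at least $hY_e$, and on $\cG$ they equal $hY_e$ for all $e\in A$. So on $\cG$ their minimiser is the sample $A$. Since $\sigma^r\ell^{r/2}\to\infty$, Proposition \ref{hit} shows that w.h.p.\ one of the samples satisfies $\cG$ and \eqref{target}. This proves (c).\qed

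\medskip
The algorithm takes $\tau,\ell,\omega$ as parameters. The proof needs $\tau$ only up to relative error $O(\delta)$, so one simulation of the reference problem can supply it.

\subsection{Trees, matchings and tours}\label{ex}
The following bound on the longest edge uses standard exchanges. For Hamilton cycles these are P\'osa's rotations \cite{Pos}, compare Frieze \cite{F04}.

\begin{lemma}\label{long}
For each family in Corollary \ref{examples} and each $d>0$, there is $b=O(n^{-1/d}\log^{1+1/d}n)$ such that w.h.p.\ every minimiser of $L(A)$ or of $\sum_A\min\{L_e,b\}$ has all $L_e\le b/2$. Also $\tau=\Omega(n^{1-1/d})$.
\end{lemma}
\begin{proof}
Let $E_q=\{e:L_e^d\le q\}$, where $q$ is a large constant multiple of $\log n/n$. We claim that w.h.p., for every $A\in\cF$ and $e\in A\setminus E_q$, some $A'\in\cF$ avoids $e$ and has $A'\setminus A\subseteq E_q$ and $|A'\setminus A|\le k=O(\log n)$. The first assertion then holds with $b=2kq^{1/d}$. We use standard properties of random graphs of this density, see \cite{FK}.

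For spanning trees, use that $E_q$ is connected. For arborescences, $E_q$ contains a directed path of length $O(\log n)$ from the root to the head of $e$. Give each vertex of this path its predecessor as its new parent.

For matchings and Hamilton cycles, we may assume that $E_q$ contains two independent random graphs $G_1,G_2$ of density $q/2$. W.h.p.\ every vertex set $S$ has $|N(S)|\ge\min\{7|S|,n/2\}$, where $N(S)$ is the set of vertices with a $G_1$-neighbour in $S$. In the bipartite case $S$ lies in one side.

Deleting $e$ leaves a Hamilton path with two ends, or a matching with two uncovered vertices, which we also call ends. Keep one end fixed. A \emph{move} adds an edge of $G_1$ from the other end to a vertex $z$, and deletes an edge at $z$ so as to produce a new end. Let $S_i$ be the set of ends obtainable in at most $i$ moves. Every edge deleted in these moves meets $S_i$. Discard from $N(S_i)$ the vertices of $S_i$, their neighbours in $A-e$, and, for matchings, the fixed end. This discards at most $3|S_i|$ vertices. Each remaining $z$ still has its edges from $A-e$, so one of its neighbours in $A-e$ belongs to $S_{i+1}$. Hence $|S_{i+1}|\ge(|N(S_i)|-3|S_i|)/2\ge2|S_i|$ while $|S_i|\le n/14$.

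So $O(\log n)$ moves give $n/14$ ends. For each of these, repeat the argument with the other end. We obtain $\Omega(n^2)$ pairs of ends, and an edge joining any such pair completes a suitable $A'$. The probability that $G_2$ contains none of them is $\exp(-\Omega(n^2q))$. This allows a union bound over the at most $n\cdot n!$ choices of $(A,e)$, and proves the claim.

Finally, every member of $\cF$ has at least $n/2$ edges, while w.h.p.\ at most $n/4$ edges have $L_e^d\le1/(8n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
Here $d\ge2$, so $\tau/b=\Omega(n/\log^{3/2}n)$ and \eqref{range} holds. By Lemmas \ref{long} and \ref{conc}(ii) we can apply Theorem \ref{main} with $\ell=n/\log^{1.6}n$ and $\omega=\log^{0.4}n$.

It remains to identify $\beta$. W\"astlund \cite{Was} proves, for $d\ge1$ and weights $(-\log(1-L_e^d))^{1/d}$, that the minimum matching and the minimum tour, divided by $n^{1-1/d}$, converge in probability to $\beta_M(d)$ and $\beta_{TSP}(d)$. These weights are at least $L_e$, and are $(1+o(1))L_e$ on $A^*$. So $T/n^{1-1/d}$ has the same limits.

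For arborescences we use the random mapping of \cite{FT1}. The lightest edges entering the $n$ vertices have total weight $(1+o(1))\Gamma(1+1/d)n^{1-1/d}$ w.h.p., by Chebyshev's inequality. Omitting the heaviest of them gives a lower bound on $T$. These edges form a random mapping, with $O(\log^2n)$ cycles w.h.p. Choose a root, and join it to one vertex of each cycle along a breadth-first tree of $E_q$, changing parents as above. This gives an arborescence at an extra weight of $O(b\log^2n)=o(\tau)$.
\end{proof}

The formula $W^*\approx w$ also holds for the powers of exponentials used in \cite{FPST}. Indeed, replacing $U$ by $-\log(1-U)$ only increases the data. In the other direction, apply Theorem \ref{main} with budgets $(1-\e)c_j$. The set that it constructs has all $X_e^j\le2b/\theta=o(1)$, so its weight and costs change by a factor $1+o(1)$.

\section{Proof of Theorem \ref{sharp}}
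Let $\cF$ consist of $N=k^k$ disjoint sets of size $k\to\infty$. Define $t_0$ by $N\Gamma(d+1)^kt_0^{dk}=\Gamma(dk+1)$, so that $t_0=\Theta(k^{1-1/d})$. Take $c_1=\dots=c_r=t_0$ and $b=k^{-1/d}\log^2k$.

\medskip\noindent{\bf The reference problem.}
The density $\prod_{i\le k}(d\,x_i^{d-1})$ gives mass $(t/t_0)^{dk}/N$ to the simplex $\{x\ge0:\sum x_i\le t\}$. After normalisation, $x$ is a Dirichlet$(d,\dots,d)$ vector multiplied by a number at most $t$. So for $t\le2t_0$, all but a $o(1)$ fraction of the mass has $\max x_i\le b$ and $\sum x_i^2=O(t_0^2/k)$. Call a set \emph{light} if its weights satisfy these two bounds.

For $|y|\le\sqrt{\log k}$, the expected number of light sets with $L(A)\le t_0(1+y/k)$ is $(1+o(1))e^{dy}$. The expected number of other such sets is $o(e^{dy})$. Distinct sets are independent. It follows that $k(T/t_0-1)$ is tight and that $\cF$ is $(\ell,b)$-diffuse with $\ell=\Theta(k)$. As $w=\Theta(\tau)$ and $b\to0$, \eqref{range} holds. Moreover, with probability $1-k^{-\omega(1)}$ some light set has $L(A)\le t_0(1+\sqrt{\log k}/k)$.

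\medskip\noindent{\bf The dual value.}
With $\lambda_0=1$, the function $h(\lambda)t-t_0\sum_{j\ge1}\lambda_j$ is strictly concave. Its stationary point is given by \eqref{lambda} with $t_j=a_jt$, and its maximum is $\Phi(t)$. For $t=t_0$ the maximiser $\lambda^*$ does not depend on $k$.

Let $\Lambda=\prod_{j\ge1}[\lambda_j^*/2,2\lambda_j^*]$ and $t'=t_0(1+2\sqrt{\log k}/k)$. Apply Lemma \ref{scale} and the last probability estimate at each point of a grid of mesh $k^{-2}$ in $\Lambda$. Passing to a nearest grid point changes $h(\lambda)$ and each $\lambda\cdot X(A)$ by a factor $1+O(k^{-2})$. So w.h.p.
\[
\phi(\lambda)\le h(\lambda)t'-t_0\sum_{j\ge1}\lambda_j\le\Phi(t')\qquad\text{for all }\lambda\in\Lambda .
\]
On the boundary of $\Lambda$ the middle expression is at most $(1-\Omega(1))\Phi(t_0)$. By Lemma \ref{scale}, $\phi(\lambda^*)\ge(1-o(1))\Phi(t_0)$ w.h.p. Since $\phi$ is concave, $\phi^*\le\Phi(t')$. We also have $\Phi(T)\le\Phi(t')$ w.h.p.

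\medskip\noindent{\bf The optimum.}
Put $c_0=\Phi(t)$. The union bound, Dirichlet's integral and Stirling's formula give
\begin{align*}
\Pb(W^*\le\Phi(t))&\le N\prod_{j=0}^r\frac{\Gamma(\alpha_j+1)^kc_j^{\alpha_jk}}{\Gamma(\alpha_jk+1)}\\
&=\Big(\frac t{t_0}\Big)^{dk}\Gamma(dk+1)\prod_{j=0}^r\frac{a_j^{\alpha_jk}}{\Gamma(\alpha_jk+1)}=O(k^{-r/2})\Big(\frac t{t_0}\Big)^{dk}.
\end{align*}
This tends to zero for $t=t_0(1+r\log k/(3dk))$. Since $\Phi(t)/\Phi(t')=1+\Omega(\log k/k)$, the theorem follows.\qed

\section{More general weights and costs}\label{general}
We now prove Theorem \ref{dep}. Implied constants may depend on $\mu$ and $\lambda$. The last assertion of the theorem follows from Lemma \ref{long}.

The measure $\mu$ is homogeneous of degree $d$. So in polar coordinates there is a finite measure $\nu$ on the unit simplex with $h(\lambda)^{-d}=\int(\lambda\cdot z)^{-d}\nu(\mathrm dz)$. Thus $h$ is smooth, and
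\begin{equation}\label{grad}
\frac{\nabla h(\lambda)}{h(\lambda)}=h(\lambda)^d\int\frac{z}{\lambda\cdot z}\,(\lambda\cdot z)^{-d}\nu(\mathrm dz).
\end{equation}
The right side is the $\mu$-average of $x/(\lambda\cdot x)$ over any shell $\{(1+\e)^{-1}<\lambda\cdot x\le1\}$. The boundary of such a shell is $\mu$-null.

Fix $\lambda$ and write $h=h(\lambda)$. As $t\to0$ we have $\Pb(\lambda\cdot X_e\le t)\approx(t/h)^d$. Couple $\lambda\cdot X_e$ and $L_e$ by quantiles. Then $\lambda\cdot X_e\approx hL_e$ uniformly for $L_e\le b$, and $\lambda\cdot X_e\ge(1-o(1))hb$ otherwise.

\medskip\noindent{\bf Case 1: $y\notin\cK$.}
Choose $\lambda$ with $\lambda\cdot y<h$. By the first part of \eqref{trunc}, w.h.p.\ every $A\in\cF$ has $\lambda\cdot X(A)\ge(1-o(1))h\tau>\tau\lambda\cdot y$. So $X(A)\le\tau y$ is impossible.

\medskip\noindent{\bf Case 2: $y$ is an interior point of $\cK$.}
For some $\eta>0$ we have $h(\lambda)-\lambda\cdot y\le-\eta\sum_j\lambda_j$ for all $\lambda$. Therefore $h(\lambda)-\lambda\cdot y+\sum_j\log\lambda_j$ attains its maximum in $(0,\infty)^{r+1}$. At a maximiser, $\partial_jh=y_j-1/\lambda_j<y_j$ for all $j$. Use this $\lambda$, and fix $0<\e<1/2$ with $(1+\e)\partial_jh<y_j$ for all $j$.

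Let $N_e$ be $\lambda\cdot X_e$ rounded up to an integer power of $1+\e$. Let $A$ minimise $N(A)$ among the members of $\cF$ with all $N_e\le2hb$, with ties broken in a fixed order. By the second part of \eqref{trunc}, w.h.p.\ $A$ exists and $N(A)\le(1+\e+o(1))h\tau$.

Condition on all the $N_e$. This fixes $A$ and leaves the $X_e$ independent. Vague convergence and \eqref{grad} give, uniformly for $e\in A$,
\[
\E(X_e\mid N_e)\le N_e\,\E\Big(\frac{X_e}{\lambda\cdot X_e}\ \Big|\ N_e\Big)=N_e\Big(\frac{\nabla h}h+o(1)\Big).
\]
Each coordinate of $X(A)$ has conditional variance $O(\sum_AN_e^2)=O(b\tau)=o(\tau^2)$. By Chebyshev's inequality, w.h.p.\ $X(A)\le\tau((1+\e)\nabla h+o(1))\le\tau y$.\qed

\section{Conclusion}
We have reduced Problem \eqref{prob} to a single unconstrained problem, for every set system that obeys a law of large numbers and all budgets in the range \eqref{range}. We have also found the largest possible order of the duality gap in this setting. For dependent data our result is of first order only.

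Budgets comparable with the number of elements in a solution, as in Case 2 of Theorem 1 of \cite{FT1}, are not covered. The scaling of Lemma \ref{scale} is not available there. It would also be interesting to let $r$ grow. Finally, our algorithm only comes close to the optimum. We do not know whether polynomially many unconstrained optimisations suffice, for every such $\cF$, to solve \eqref{prob} exactly w.h.p.

\end{document}
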